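\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Critical Exponents of Branching Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A branching random walk on a non-amenable group is transient as long as its growth parameter $\lambda$ does not exceed the radius of convergence $R$ of the Green function. On trees and hyperbolic groups, the growth rate of its trace and the Hausdorff dimension of its limit set have a square root singularity at $R$. We determine which positive critical exponents are possible on general groups, for symmetric and finitely supported steps.

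We construct finitely presented free products on which the exponent varies continuously with the step distribution. Every number in $(0,1]$ occurs. Among the walks that obey the $n^{-3/2}$ local limit law, every number in $(0,1/2]$ occurs, which disproves a conjecture of Lalley. An inequality valid on all non-amenable groups shows that both ranges are optimal. Finally, we prove that the exponent equals $1/2$ for every spectrally non-degenerate walk on a relatively hyperbolic group, as suggested by Dussaule, Wang and Yang.
\end{abstract}

\maketitle

\section{Introduction}

In a branching random walk (BRW) on a finitely generated group $\Gamma$, every particle is replaced after one unit of time by a random number of children with mean $\lambda$, and each child performs one step of a given random walk. Let $R$ be the radius of convergence of the Green function $G$ of this walk. If $\Gamma$ is non-amenable, then $R>1$. For $1<\lambda\le R$ the population grows exponentially but leaves every finite set, while for $\lambda>R$ it visits every site infinitely often \cite{BP,GM}. In the first regime the size of the process is measured by the exponential growth rate of the set of visited sites, or by the Hausdorff dimension $\Phi(\lambda)$ of its limit set in a boundary of $\Gamma$. This paper is about the \emph{critical exponent} of these quantities, that is, the number $\beta$ for which $\Phi(R)-\Phi(\lambda)$ behaves like $(R-\lambda)^\beta$.

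The known results point towards universality. One has $\beta=1/2$ for branching Brownian motion in the hyperbolic plane (Lalley and Sellke \cite{LS}) and for BRW on homogeneous trees (Hueter and Lalley \cite{HL}). Lalley \cite{La} related this value to the local limit law
\begin{equation}\label{eq:llt}
p^{(n)}(x,y)\sim C_{x,y}\,R^{-n}n^{-3/2}.
\end{equation}
He conjectured that the phase transition is of the same type on all groups on which \eqref{eq:llt} holds; we follow the account of this conjecture in \cite[Section 1]{SWX}. Sidoravicius, Wang and Xiang \cite{SWX} confirmed it for hyperbolic groups. For free products, Candellero, Gilch and M\"uller \cite[Theorem 3.10(3)]{CGM} stated a dichotomy: $\beta=1$ if $G'(R)<\infty$, and $\beta=1/2$ otherwise. Dussaule, Wang and Yang \cite{DWY} computed $\Phi$ on all relatively hyperbolic groups, closing on the way a gap in the proof of the dimension formula of \cite{CGM}. They left the critical exponent open, and suggested that it should be $1/2$ for spectrally non-degenerate walks.

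We show that the exponent is not universal in any of these senses, apart from the last. In Theorem \ref{thm:vary} we fix a finitely presented free product and a Cayley graph of it, and we change only the weight of one generator. On a whole interval of weights we find
$$
\Phi(R)-\Phi(\lambda)\asymp (R-\lambda)^{\,d\,\Phi(R)-1},
$$
where the integer $d$ depends only on the group and $\Phi(R)$ varies continuously with the weight. Here $G'(R)<\infty$, so the dichotomy of \cite{CGM} fails. The local limit law does not determine the exponent either: by Theorem \ref{thm:llt}, every $\beta\in(0,1/2)$ is compatible with \eqref{eq:llt}.

One half of Lalley's prediction is nevertheless true, and it needs no geometric assumption. By Theorem \ref{thm:general}, on every non-amenable group the growth rate of the Green function is at least as singular at $R$ as the Green function itself. Together with the examples, this identifies the set of positive critical exponents as $(0,1]$, and as $(0,1/2]$ under \eqref{eq:llt}; see Corollary \ref{cor:range}. In Theorem \ref{thm:nondeg} we prove the reverse inequality for spectrally non-degenerate walks on relatively hyperbolic groups, which confirms the suggestion of \cite{DWY}.

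The new exponents come from distortion, and the heuristic is short. Our groups contain a subgroup $\Z^d$ near which a critical path can stay for a long time $s$ at no exponential cost. During this time it moves by about $\sqrt s$ in each coordinate. The subgroup is exponentially distorted, so that this displacement has word length only about $d\log_2 s$. The dimension is the abscissa of convergence in $w$ of $\sum_x G(e,x|\lambda)2^{-w\,l(x)}$, and in this series such a stay has weight $s^{-dw}$. Lowering $\lambda$ from $R$ to $R-\eps$ removes the stays longer than $1/\eps$, whose total weight is of order $\eps^{dw-1}$.

Several of our tools are classical. The idea of choosing the weights of a free product so that one factor is pushed to its own radius of convergence goes back to Cartwright \cite{Ca}, and the borderline choice of weights was studied by Candellero and Gilch \cite{CG}. The double generating function is taken from \cite{CGM}. Dussaule, Wang and Yang \cite{DWY2} used free products to obtain another exotic phenomenon, namely convergence of this function at its radius. The proof of Theorem \ref{thm:general} combines the determinant formula for loop-erased paths \cite[Chapter 9]{LL} with the Green metric of Blach\`ere and Brofferio \cite{BB}. In the proof of Theorem \ref{thm:nondeg} we estimate the derivative of the Green function by cutting triangles, in the manner of Gou\"ezel and Lalley \cite{GL} and Dussaule \cite{D1}.

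Section \ref{sec:brw} fixes the notation, recalls the results we rely on and introduces the groups. The theorems are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\section{Branching Random Walks on Groups}\label{sec:brw}

\subsection{Random Walks and Generating Functions}
Let $\Gamma$ be a non-amenable group with identity $e$. Throughout, $\mu$ is a symmetric probability measure whose support $S$ is finite and generates $\Gamma$, and $l(x)$ is the word length with respect to $S$. A path with steps $s_1,\dots,s_n$ has \emph{weight} $\lambda^n\mu(s_1)\cdots\mu(s_n)$. The total weight of all paths from $x$ to $y$ is the Green function
$$
G(x,y|\lambda)=\sum_{n\ge0}p^{(n)}(x,y)\lambda^n,
$$
and $F(x,y|\lambda)$ is the total weight of those that visit $y$ only at their end. We put
$$
G(\lambda):=G(e,e|\lambda),\qquad \theta(\lambda):=\lambda G(\lambda),\qquad L:=-\log\min_{s\in S}\mu(s)\ \ge\log2 .
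$$
The transition operator $\Pi$ has norm $1/R<1$ on $\ell^2(\Gamma)$, and $G(R)<\infty$; see \cite[Theorem 7.8, Corollary 12.5]{W}. For $1\le\lambda\le R$, cutting paths at their first visit to $y$ gives
\begin{equation}\label{eq:FG}
G(x,y|\lambda)=F(x,y|\lambda)G(\lambda),\qquad F(x,x'|\lambda)\ge F(x,y|\lambda)F(y,x'|\lambda).
\end{equation}
Hence $\varrho_\lambda(x,y):=-\log F(x,y|\lambda)$ is a pseudo-metric, and $\varrho_\lambda(x,y)\le L\,l(x^{-1}y)$. For $\lambda<R$ the kernel of $(\lambda^{-1}-\Pi)^{-1}$ is $\lambda G(\cdot,\cdot|\lambda)$, so that
\begin{equation}\label{eq:der}
\frac{d}{d\lambda}\bigl(\lambda G(e,x|\lambda)\bigr)=\sum_{y\in\Gamma}G(e,y|\lambda)G(y,x|\lambda).
\end{equation}

Let $H$ be a subgroup. An \emph{$H$-excursion} is a path of positive length that starts and ends in $H$ and has no other point in $H$. Let $\pi^H_\lambda(y)$ be the total weight of the $H$-excursions from $e$ to $y$. This is a symmetric measure on $H$, and $G(e,y|\lambda)=\sum_{n\ge0}(\pi^H_\lambda)^{*n}(y)$ for $y\in H$.

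The double generating function and the \emph{growth rate} are
$$
\F(\lambda|z):=\sum_{x\in\Gamma}F(e,x|\lambda)z^{l(x)},\qquad
\omega(\lambda):=\limsup_{n\to\infty}\frac1n\log\sum_{l(x)=n}G(e,x|\lambda).
$$
Thus $e^{-\omega(\lambda)}$ is the radius of convergence of $\F(\lambda|\cdot)$. Since $\sum_{l(x)\le n}G(e,x|R)\ge R^n$, we have $\omega(R)\ge\log R>0$. We say that the walk has \emph{critical exponent} $\beta$ if
$$
\lim_{\lambda\uparrow R}\frac{\log\bigl(\omega(R)-\omega(\lambda)\bigr)}{\log(R-\lambda)}=\beta .
$$
We write $f\asymp g$ if $f/g$ stays between two positive constants in the limit under consideration. Derivatives at a radius of convergence are left derivatives.

\subsection{Free Products}\label{subsec:free}
Let $\Gamma=\Gamma_0*\dots*\Gamma_N$ and $\mu=\sum_i\alpha_i\mu_i$, where the $\alpha_i>0$ sum to one and $\mu_i$ is a symmetric, finitely supported and generating probability measure on $\Gamma_i$ with $\mu_i(e)=0$. The factors may be finite. Objects belonging to $(\Gamma_i,\mu_i)$ carry the index $i$. By \eqref{eq:der}, the function
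$$
\Psi_i(\xi):=\frac{G_i(\xi)^2}{\theta_i'(\xi)}=\Bigl(\sum_{x\in\Gamma_i}F_i(e,x|\xi)^2\Bigr)^{-1}
$$
is decreasing and smaller than $1$ for $\xi>0$. Suppose that $\bar\theta:=\min_i\theta_i(R_i)/\alpha_i$ is finite. For $0<u\le\bar\theta$ define $\xi_i[u]$ and $\Psi(u)$ by
$$
\theta_i(\xi_i[u])=\alpha_iu,\qquad \Psi(u):=1+\sum_i\bigl(\Psi_i(\xi_i[u])-1\bigr).
$$
We use the following facts from \cite[Proposition 9.18, Theorems 9.19 and 9.22]{W}. For $0<\lambda\le R$ we have $u:=\theta(\lambda)\le\bar\theta$, and for every reduced word $x_1\cdots x_n$ with $x_j\in\Gamma_{i_j}$,
\begin{equation}\label{eq:free}
G(\lambda)=1+\sum_i\bigl(G_i(\xi_i[u])-1\bigr),\qquad
F(e,x_1\cdots x_n|\lambda)=\prod_{j=1}^nF_{i_j}\bigl(e,x_j\,\big|\,\xi_{i_j}[u]\bigr).
\end{equation}
Moreover, $\theta(R)=\bar\theta$ whenever $\Psi(\bar\theta)\ge0$. Differentiating $1/\lambda=G(\lambda)/u$ with respect to $u$ by means of \eqref{eq:free}, we obtain
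\begin{equation}\label{eq:ode}
\theta'(\lambda)=G(\lambda)^2/\Psi(\theta(\lambda)).
\end{equation}

Word length is additive along reduced words. Summing \eqref{eq:free} as in \cite[Section 4.2]{CGM}, one finds for $z>0$ that
\begin{equation}\label{eq:crit}
\F(\lambda|z)<\infty\iff\sum_i\Bigl(1-\frac1{\F_i(\xi_i[u]\,|z)}\Bigr)<1,
\end{equation}
provided that the numbers $c_i:=\F_i(\xi_i[u]\,|z)-1$ are finite. Indeed, give each letter an additional weight $r$. For small $r$ the series then equals $\bigl(1-\sum_i rc_i/(1+rc_i)\bigr)^{-1}$, and by Pringsheim's Theorem it converges exactly for $r$ below the first positive pole of this function.

\subsection{Branching Random Walks and Hausdorff Dimension}
The BRW starts with one particle at $e$ and has step distribution $\mu$. Its offspring distribution lives on $\{1,2,\dots\}$ and has mean $\lambda$ and finite variance. If $\Gamma$ has infinitely many ends, we give two ends the distance $2^{-n}$, where $n$ is the smallest radius of a ball around $e$ whose removal separates them. Let $\Phi(\lambda)$ be the Hausdorff dimension of the set of ends at which the BRW accumulates.

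\begin{Th}[{\cite[Theorems 1.1, 1.2 and 1.4]{DWY}}]\label{thm:dwy}
Let $\Gamma$ be a non-elementary relatively hyperbolic group, for instance a non-amenable free product, and let $1\le\lambda\le R$. Almost surely, the set of visited sites has exponential growth rate $\omega(\lambda)$. The Hausdorff dimension of its limit set in the Bowditch boundary, for the shortcut metric, is a fixed positive multiple of $\omega(\lambda)$. If $\Gamma$ has infinitely many ends, then $\Phi(\lambda)=\omega(\lambda)/\log2$ almost surely.
\end{Th}

This theorem is the only place where branching enters. From now on we work with $\omega$.

\subsection{The Groups $P_{d,q}$}\label{subsec:P}
For integers $d\ge14$ and $q\ge2$ let
$$
P=P_{d,q}:=\bigl\langle a_1,\dots,a_d,t_1,\dots,t_d\ \big|\ a_ia_j=a_ja_i,\ \ t_ia_it_i^{-1}=a_i^q\ \ (1\le i,j\le d)\bigr\rangle .
$$
This is a multiple HNN extension of $K:=\br{a_1,\dots,a_d}\cong\Z^d$. It maps onto a free group of rank $d$, so it is non-amenable. Put $A_i:=\br{a_i}$ and
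$$
S_K:=\{a_i^{\pm1}:1\le i\le d\},\qquad T:=\{(a_i^jt_i)^{\pm1}:1\le i\le d,\ 0\le j<q\}.
$$
We call $i$ the \emph{type} of the generator. For $0<\delta<1$ let $\mu_\delta$ be the measure that spreads mass $1-\delta$ uniformly over $S_K$ and mass $\delta$ uniformly over $T$. Objects belonging to $(P,\mu_\delta)$ carry the index $P$. The walk is aperiodic, because $a_1\cdot t_1\cdot(a_1t_1)^{-1}=e$.

The cosets $xK$ are the vertices of the Bass--Serre tree of $P$ \cite{Se}. Its edges of type $i$ are the cosets $x\br{a_i^q}$, and this edge joins $xK$ to $xt_iK$. A step in $S_K$ does not change the vertex, and a step in $T$ crosses one edge of its own type. The steps that cross the edge $x\br{a_i^q}$ run between $xA_i$ and $xt_iA_i$. We record this as follows.
\begin{itemize}
\item[$(\star)$] On either side of an edge of type $i$, the endpoints of all steps crossing this edge lie in a single left coset of $A_i$.
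\end{itemize}

\section{Results}\label{sec:results}

\subsection{Main Results}
Our first theorem exhibits a critical exponent that depends continuously on the step distribution.

\begin{Th}\label{thm:vary}
Let $d\ge250$ and $1/(d-1)<\eta<1$, and let $\delta>0$ be sufficiently small. On $\Gamma=P_{d,2}*(\Z/2\Z)$ consider the walk that uses the generator of $\Z/2\Z$ with probability $p$, and otherwise moves according to $\mu_\delta$. There is an open interval $I\subset(0,1)$ such that $p\mapsto\Phi(R)$ is an increasing homeomorphism from $I$ onto $\bigl((1+\eta)/d,\,3/d\bigr)$. For every $p\in I$ we have $G'(R)<\infty$ and, as $\lambda\uparrow R$,
$$
\Phi(R)-\Phi(\lambda)\asymp
\begin{cases}
(R-\lambda)^{\,d\,\Phi(R)-1}, & \text{if }\Phi(R)<2/d,\\
(R-\lambda)\,|\log(R-\lambda)|, & \text{if }\Phi(R)=2/d,\\
R-\lambda, & \text{if }\Phi(R)>2/d.
\end{cases}
$$
In particular, the critical exponent takes every value in $(\eta,1]$ on one and the same Cayley graph.
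\end{Th}

The second theorem disproves Lalley's conjecture.

\begin{Th}\label{thm:llt}
For every $\beta\in(0,1/2)$ there is a symmetric, finitely supported random walk on a finitely presented free product $P_{d,q}*(\Z/2\Z)*\dots*(\Z/2\Z)$ such that \eqref{eq:llt} holds for all $x,y$, with $C_{x,y}>0$, and
$$
\Phi(R)-\Phi(\lambda)\asymp(R-\lambda)^\beta\qquad\text{as }\lambda\uparrow R.
$$
\end{Th}

In the opposite direction, the return probabilities always bound the exponent from above.

\begin{Th}\label{thm:general}
For every finitely generated non-amenable group, every $\mu$ as in Section \ref{sec:brw} and all $\lambda\in[1,R]$,
$$
1-\frac{\omega(\lambda)}{\omega(R)}\ \ge\ \frac1{6L}\Bigl(1-\frac{\lambda G(\lambda)}{RG(R)}\Bigr).
$$
In particular, \eqref{eq:llt} implies $\omega(R)-\omega(\lambda)\ge c\sqrt{R-\lambda}$ for some $c>0$.
\end{Th}

\begin{Cor}\label{cor:range}
A number $\beta>0$ is the critical exponent of a symmetric, finitely supported random walk on a non-amenable group if and only if $\beta\le1$. It is the critical exponent of such a walk satisfying \eqref{eq:llt} if and only if $\beta\le1/2$.
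\end{Cor}

\begin{Rem}
The argument for \cite[Theorem 3.10(3)]{CGM} expands each $F(e,x|\lambda)$ at $\lambda=R$ and sums these expansions against $z^{l(x)}$. In Theorem \ref{thm:vary} every single expansion is linear, but for $\Phi(R)\le2/d$ the sum of the linear coefficients diverges. This is a different phenomenon from the one found in \cite{DWY2}. In our examples the double generating function of the factor $P$ has a strictly larger radius of convergence than that of $\Gamma$ at $\lambda=R$.
\end{Rem}

\begin{Rem}
A dense set of exponents in $(0,1]$ is attained by \emph{simple} random walks. Take $\delta$ and $p$ rational in Theorem \ref{thm:vary}, and $n$ such that all $n\mu(s)$ are integers. Choose sets $J_s=J_{s^{-1}}\subset(\Z/2\Z)^n$ of size $n\mu(s)$, and consider the subgroup of $\Gamma\times(\Z/2\Z)^n$ generated by the pairs $(s,j)$ with $j\in J_s$. Simple random walk on it projects to the $\mu$-walk. The projection has finite kernel and changes word lengths by a bounded amount, so it preserves $R$ and $\omega$.
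\end{Rem}

\subsection{Relatively Hyperbolic Groups}
Let $\Gamma$ be hyperbolic relative to subgroups $H_1,\dots,H_r$, where $r\ge1$ and the trivial subgroup is allowed. Following \cite{DG}, the walk is \emph{spectrally non-degenerate} if, for every $i$, convolution by $\pi_R^{H_i}$ has spectral radius less than $1$ on $\ell^2(H_i)$.

\begin{Th}\label{thm:nondeg}
For every spectrally non-degenerate walk on a non-elementary relatively hyperbolic group,
$$
\omega(R)-\omega(\lambda)\asymp\sqrt{R-\lambda}\qquad\text{as }\lambda\uparrow R.
$$
Hence the growth rate of the trace and the dimensions in Theorem \ref{thm:dwy} have critical exponent $1/2$.
\end{Th}

No assumption is made on the subgroups $H_i$. Our estimates hold up to multiplicative constants, and we do not decide whether the exponent $0$ can occur.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:vary} and \ref{thm:llt}}
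Most of the work takes place in $P$. We first show that the walk induced on $K$ becomes critical exactly at $R_P$. We then bound word lengths, and deduce the behaviour of $\F_P(\lambda|z)$ as $\lambda\uparrow R_P$. The passage to the free product comes last.

\subsubsection{The Induced Walk on $K$}
Write $\pi_\lambda:=\pi^K_\lambda$, let $m(\lambda)$ be its total mass, and let $g_\lambda$ be the restriction of $G_P(e,\cdot|\lambda)$ to $K$. A $K$-excursion from $e$ is either one step in $S_K$, or it leaves and re-enters $K$ through the same edge of the tree. In the second case, let $i$ be the type of this edge. By $(\star)$, the excursion consists of a step $\sigma\in T$, a path with displacement $a_i^u$ for some $u\in\Z$, and a step $\sigma'\in T$. It ends at
\begin{equation}\label{eq:exc}
\sigma a_i^u\sigma'=a_i^v,\qquad\text{where }|v|\le q(|u|+1).
\end{equation}
Indeed, $v=j+qu-j'$ or $v=(u+j'-j)/q$ with $0\le j,j'<q$.

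So $\pi_\lambda$ is supported on the coordinate axes. It is also symmetric and invariant under permutations of the coordinates. If $m(\lambda)<\infty$, let $h_s$ be the law at time $s$ of the continuous-time walk on $\Z$ that starts at $0$ and jumps by $u\neq0$ at rate $\pi_\lambda(a_1^u)$. Then $\sum_ns^n\pi_\lambda^{*n}/n!=e^{m(\lambda)s}h_s^{\otimes d}$. Since $g_\lambda=\sum_n\pi_\lambda^{*n}$, we get for $j\ge0$
\begin{equation}\label{eq:poisson}
g_\lambda^{*(j+1)}=\int_0^\infty\frac{s^j}{j!}\,e^{-(1-m(\lambda))s}\,h_s^{\otimes d}\,ds .
\end{equation}
Put $\br s:=1+s/d$. For $\lambda\ge1$ and $\delta\le1/2$, each of the jumps $\pm1$ has rate at least $1/(4d)$. Fourier inversion and the inequality $e^{-x}\le1/(1+x)$ give
\begin{equation}\label{eq:sup}
\max_uh_s(u)=h_s(0)\le\frac1{\pi}\int_0^\pi\frac{d\phi}{1+\frac s{2d}(1-\cos\phi)}=\br s^{-1/2}.
\end{equation}

\begin{Lemma}\label{lem:induced}
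Let $\delta\le1/(10q)$. Then $R_P\le2$, and for $1\le\lambda\le R_P$,
$$
\tfrac12(R_P-\lambda)\le1-m(\lambda)\le2(R_P-\lambda),\qquad m'(\lambda)\le2,\qquad\sum_uu^2h_s(u)\le\frac{3s}d .
$$
Moreover, $G_P(R_P)\le4$, $G_P'(R_P)\le32$ and $G_P''(R_P)<\infty$.
\end{Lemma}

\begin{proof}
Fix $n\ge1$ and keep only the excursions of length at most $n$. Let $\pi$ be the resulting finitely supported measure, $m_n(\lambda)$ its mass, and $g:=\sum_k\pi^{*k}$. Formulas \eqref{eq:poisson} and \eqref{eq:sup} apply to $\pi$ as well. The function $m_n$ is a polynomial with non-negative coefficients, and it satisfies $m_n(0)=0$, $m_n(1)\le1$ and $m_n'\ge1-\delta$. Hence $m_n(r_n)=1$ for a unique $r_n\in[1,2]$.

Let $1\le\lambda\le r_n$. For $y\in K$ and $j=0,1,2$ we have, because $d\ge14$,
$$
g^{*(j+1)}(yA_1)\le\int_0^\infty\frac{s^j}{j!}\br s^{-(d-1)/2}\,ds=\prod_{k=1}^{j+1}\frac{2d}{d-1-2k}\le4^{j+1}.
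$$
The derivatives of $g$ in $\lambda$ are $g'=g^{*2}*\pi'$ and $g''=2g^{*3}*\pi'*\pi'+g^{*2}*\pi''$. Therefore
\begin{equation}\label{eq:gbounds}
g(A_1)\le4,\qquad g'(A_1)\le16m_n',\qquad g''(A_1)\le128(m_n')^2+16m_n''.
\end{equation}
The middle part of an excursion of length at most $n$ is, after translation, a concatenation of excursions of length at most $n$. So the power series $m_n(\lambda)$ is dominated coefficientwise by $(1-\delta)\lambda+\delta^2\lambda^2g(A_1)$. We differentiate once and twice and use $\lambda\le2$ and $\delta\le1/20$. First,
$$
m_n'\le1+\delta^2(16+64m_n'),\qquad\text{so } m_n'\le2 .
$$
Then
$$
m_n''\le\delta^2(2312+64m_n''),\qquad\text{so } m_n''\le7 .
$$
Next let $V:=\sum_y\|y\|_2^2\,\pi(y)<\infty$. The variance of $h_s$ is $sV/d$, whence $\sum_uu^2g(a_1^u)\le16V/d$. By \eqref{eq:exc},
$$
V\le\lambda+2q^2\delta^2\lambda^2\sum_u(u^2+1)g(a_1^u)\le2+\frac8{100}\Bigl(\frac{16V}d+4\Bigr),\qquad\text{so }V\le3 .
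$$

The sequence $r_n$ decreases to a limit $r_\infty$, and we claim that $r_\infty=R_P$. If $\lambda>r_n$, then $m_n(\lambda)>1$, while $h_s(0)$ decays only polynomially by Chebyshev's Inequality. Thus $G_P(\lambda)\ge g(e)=\infty$ by \eqref{eq:poisson}. If $\lambda<r_\infty$, then $m_n(\lambda)\le\lambda/r_\infty<1$ for all $n$, and so $G_P(\lambda)\le1/(1-m(\lambda))<\infty$. This proves the claim.

For $1\le\lambda\le R_P$ we have $\frac12(r_n-\lambda)\le1-m_n(\lambda)\le2(r_n-\lambda)$. All assertions now follow from this, \eqref{eq:gbounds} and the bounds on $m_n'$, $m_n''$ and $V$, by monotone convergence as $n\to\infty$.
\end{proof}

\subsubsection{Estimates for the Word Length}
Let $B$ be the group of affine maps of $\mathbb R$ generated by $a(u)=u+1$ and $t(u)=qu$. Let $l_B$ be the word length for the generators $a^{\pm1}$ and $(a^jt)^{\pm1}$, $0\le j<q$. For each $i$ there is a homomorphism $\varphi_i:P\to B$ that sends $a_i,t_i$ to $a,t$ and kills the generators of all other types.

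If $u=\sum_{k<n}j_kq^k$ with digits $0\le j_k<q$, then $a_i^u=(a_i^{j_0}t_i)\cdots(a_i^{j_{n-1}}t_i)\,t_i^{-n}$. Therefore
\begin{equation}\label{eq:short}
l(a_i^u)\le2\log_q(1+|u|)+2\qquad(u\in\Z).
\end{equation}
The next lemma is a converse to this bound, in averaged form.

\begin{Lemma}\label{lem:affine}
Let $0<w\le1/3$. Let $b_1,b_2\in B$ be products of powers of $a$ and of altogether $r$ factors $(a^jt)^{\pm1}$. If $h$ is a probability measure on $\Z$ with $\max h\le\br s^{-1/2}$, then
$$
\sum_uh(u)\,q^{-w\,l_B(b_1a^ub_2)}\le52\,q^r\br s^{-w}.
$$
\end{Lemma}

\begin{proof}
Write $b:=b_1a^ub_2$ as a shortest word $c_1\cdots c_M$, and let $q^{n_k}$ be the slope of $c_1\cdots c_k$. Then $b(0)=\sum_kq^{n_{k-1}}c_k(0)$, and the $k$-th term has modulus at most $q^{n_{k-1}}+q^{n_k}$. Since $n_0=0$ and $n_M\le r$, we have $n_k\le\min\{k,M+r-k\}$. Summing two geometric series gives $\sum_kq^{n_k}\le3q^{(M+r)/2}$, and so
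$$
1+|b(0)|\le7q^{(M+r)/2}.
$$
On the other hand, $b(0)=q^n(u+c)$, where $|n|\le r$ and $n,c$ do not depend on $u$. Hence $1+|b(0)|\ge q^{-r}(1+|u+c|)$. The two inequalities together yield
$$
q^{-wM}\le(7q^{3r/2})^{2w}(1+|u+c|)^{-2w}\le4q^r(1+|u+c|)^{-2w}.
$$
Put $\rho:=\br s^{1/2}\ge1$. Treating $|u+c|\ge\rho$ and $|u+c|<\rho$ separately, we find
$$
\sum_uh(u)(1+|u+c|)^{-2w}\le\rho^{-2w}+\frac2\rho\sum_{k=1}^{\lceil\rho\rceil}k^{-2w}\le13\rho^{-2w}.\qedhere
$$
\end{proof}

Consider a sequence $\mathbf y=(y_0,\sigma_1,y_1,\dots,\sigma_k,y_k)$ with $y_j\in K$ and $\sigma_j\in T$. We call it \emph{reduced} if the cosets $y_0\sigma_1\cdots y_{j-1}\sigma_jK$, $0\le j\le k$, form a geodesic in the tree. A \emph{run} is a pair $(i,J)$, where $1\le i\le d$ and $J=\{j_1,\dots,j_2\}$ is a maximal subinterval of $\{0,\dots,k\}$ such that $\sigma_j$ has type $i$ for all $j_1<j\le j_2$. Singletons are allowed, so for each $i$ these intervals partition $\{0,\dots,k\}$. Define
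$$
b(i,J):=\varphi_i(y_{j_1}\sigma_{j_1+1}\cdots\sigma_{j_2}y_{j_2})\in B.
$$

\begin{Lemma}\label{lem:runs}
If $\mathbf y$ is reduced and has product $x$, then $l(x)\ge\sum_{(i,J)}l_B\bigl(b(i,J)\bigr)$, where the sum is over all runs.
\end{Lemma}

\begin{proof}
Let $K=v_0,\dots,v_k=xK$ be the geodesic in the tree. Every path from $e$ to $x$ steps into $v_{j+1}$ immediately after its last visit to $v_j$, for each $j<k$. Cutting a shortest path at these $k$ steps gives a second reduced sequence $\mathbf y'$ with product $x$. It crosses the same edges as $\mathbf y$, so it has the same runs.

Fix a run $(i,J)$. The element $y_{j_1}\sigma_{j_1+1}\cdots y_{j_2}$ leads from the point where $\mathbf y$ enters $v_{j_1}$ to the point where it leaves $v_{j_2}$; these points are $e$ if $j_1=0$ and $x$ if $j_2=k$. By $(\star)$ and the maximality of $J$, replacing $\mathbf y$ by $\mathbf y'$ multiplies each of the two points on the right by an element of some $A_{i'}$ with $i'\neq i$. Such elements are killed by $\varphi_i$, so $b(i,J)$ is the same for both sequences.

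It follows that $l_B(b(i,J))$ is at most the number of steps of type $i$ in the corresponding portion of the shortest path. For fixed $i$ these portions are disjoint, so no step is counted twice.
\end{proof}

\subsubsection{The Double Generating Function of $P$}
For $w>1/d$ put
$$
\psi_w(\eps):=\begin{cases}\eps^{dw-1},&\text{if }dw<2,\\ \eps|\log\eps|,&\text{if }dw=2,\\ \eps,&\text{if }dw>2.\end{cases}
$$

\begin{Prop}\label{prop:P}
Let $1/(d-1)<w_0<1/3$, and suppose that
$$
\delta\le\frac1{4qC_0},\qquad\text{where }C_0:=52^d\int_0^\infty\br s^{-(d-1)w_0}\,ds .
$$
Then for $w_0\le w\le1/3$ and $z=q^{-w}$ we have $\F_P(R_P|z)\le2C_0$ and
$$
\F_P(R_P|z)-\F_P(\lambda|z)\asymp\psi_w(R_P-\lambda)\qquad\text{as }\lambda\uparrow R_P .
$$
\end{Prop}

It will be important that $C_0$ does not depend on $q$.

\begin{proof}
Lemma \ref{lem:induced} applies, since $C_0>3$. For $1\le\lambda\le R_P$ put
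$$
\chi(\lambda):=\sum_{x\in P}G_P(e,x|\lambda)z^{l(x)},\qquad
Q(\lambda):=\int_0^\infty s\br s^{-dw}e^{-(1-m(\lambda))s}\,ds .
$$
We show that $\chi\le2C_0$ and $\chi'\asymp Q$.

\emph{Upper bounds.} For any sequence $\mathbf y$, reduced or not, let $W(\mathbf y):=\prod_{(i,J)}z^{l_B(b(i,J))}$. Cut every path as in the proof of Lemma \ref{lem:runs}, apply that lemma, and then drop the requirement that $\mathbf y$ be reduced. This shows that $\chi$ is dominated coefficientwise by the power series
\begin{equation}\label{eq:major}
\sum_{k\ge0}\Bigl(\frac{\delta\lambda}{|T|}\Bigr)^k\sum_{\sigma_1,\dots,\sigma_k\in T}\ \sum_{y_0,\dots,y_k\in K}W(\mathbf y)\prod_{j=0}^kg_\lambda(y_j).
\end{equation}
Fix $k$, the steps $\sigma_j$, times $s_0,\dots,s_k\ge0$ and an index $j^*$. Let $y_0,\dots,y_k$ be independent, the law of $y_j$ being any translate of $h_{s_j}^{\otimes d}$. We claim that
\begin{equation}\label{eq:EW}
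\mathbb E\,W(\mathbf y)\le52^{d(k+1)}q^k\,\br{s_{j^*}}^{-dw}\prod_{j\ne j^*}\br{s_j}^{-(d-1)w}.
\end{equation}
The element $b(i,J)$ depends only on the $i$-th coordinates of the $y_j$ with $j\in J$. Hence the factors of $W$ are independent. In each run $(i,J)$ select the index $j\in J$ closest to $j^*$, and average over the $i$-th coordinate of $y_j$ first. By \eqref{eq:sup} and Lemma \ref{lem:affine}, the run contributes at most $52q^{|J|-1}\br{s_j}^{-w}$. There are at most $d(k+1)$ runs, and the numbers $|J|-1$ add up to $k$. Every index belongs to $d$ runs. The index $j^*$ is selected in all of them. Any other index $j$ is selected in all but one, the exception being the run that also contains the neighbour of $j$ in the direction of $j^*$. This proves \eqref{eq:EW}.

Inserting \eqref{eq:poisson} and \eqref{eq:EW} into \eqref{eq:major}, we obtain
$$
\chi(\lambda)\le\sum_{k\ge0}(2\delta q)^kC_0^{k+1}\le2C_0 .
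$$
Now differentiate \eqref{eq:major} term by term. When the derivative falls on $g_\lambda(y_j)$, we take $j^*=j$ and use
\begin{equation}\label{eq:gprime}
g_\lambda'=\pi_\lambda'*g_\lambda^{*2}=\int_0^\infty s\,e^{-(1-m(\lambda))s}\,\pi_\lambda'*h_s^{\otimes d}\,ds .
\end{equation}
The measure $\pi_\lambda'*h_s^{\otimes d}$ is a mixture of translates of $h_s^{\otimes d}$, of total mass $m'(\lambda)\le2$. Thus
$$
\chi'(\lambda)\le\sum_{k\ge0}(2\delta qC_0)^k\bigl(kC_0+2(k+1)52^dQ(\lambda)\bigr)\le C\,Q(\lambda),
$$
where we used that $Q$ is bounded below.

\emph{Lower bound.} We keep only the terms $x\in K$ of $\chi'$. By \eqref{eq:short}, Jensen's Inequality and Lemma \ref{lem:induced},
$$
\sum_uh_s(u)z^{l(a_i^u)}\ge z^2\bigl(1+\sqrt{3s/d}\bigr)^{-2w}\ge z^24^{-w}\br s^{-w}.
$$
The length of an element of $K$ is at most the sum of the lengths of its $d$ components, and $\pi_\lambda'$ gives mass at least $1-\delta$ to $S_K$. Hence \eqref{eq:gprime} yields $\chi'(\lambda)\ge(1-\delta)z(z^24^{-w})^dQ(\lambda)$.

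\emph{Conclusion.} Put $\eps:=R_P-\lambda$. Since $1-m(\lambda)\asymp\eps$, the function $Q(\lambda)$ is of order $\eps^{dw-2}$, $|\log\eps|$ or $1$ according as $dw<2$, $dw=2$ or $dw>2$. Integration gives $\chi(R_P)-\chi(\lambda)\asymp\psi_w(\eps)$. We have $\F_P(\lambda|z)=\chi(\lambda)/G_P(\lambda)$, where $G_P\ge1$ is Lipschitz on $[1,R_P]$. This proves the upper bound in all cases, and the lower bound when $dw\le2$. For $dw>2$ the lower bound follows from $F_P(e,x|\lambda)\le(\lambda/R_P)F_P(e,x|R_P)$, $x\neq e$.
\end{proof}

\subsubsection{Passing to the Free Product}
For the group $\Z/2\Z=\{e,b\}$ we have
$$
F(e,b|\xi)=\xi,\qquad\theta(\xi)=\frac{\xi}{1-\xi^2},\qquad\frac{G(\xi)^2}{\theta'(\xi)}=\frac1{1+\xi^2}.
$$
It is convenient to prescribe the critical values of $\xi$ and to compute the weights from them.

\begin{Prop}\label{prop:free}
In the setting of Proposition \ref{prop:P}, let $w_0<w\le1/3$ and $z_*:=q^{-w}$. Suppose that $f_1,\dots,f_N\in(0,1)$ satisfy
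\begin{equation}\label{eq:tune}
\sum_{j=1}^N\frac{f_jz_*}{1+f_jz_*}=\frac1{\F_P(R_P|z_*)},\qquad
D:=\Psi_P(R_P)-\sum_{j=1}^N\frac{f_j^2}{1+f_j^2}\ge0 .
\end{equation}
Let $\Gamma$ be the free product of $\Gamma_0=P$ and $N$ copies of $\Z/2\Z$, with weights $\alpha_0,\dots,\alpha_N$ proportional to
$$
\theta_P(R_P),\ \frac{f_1}{1-f_1^2},\ \dots,\ \frac{f_N}{1-f_N^2}.
$$
Then $\omega(R)=w\log q$, and the following holds.
\begin{enumerate}
\item If $D>0$, then $G'(R)<\infty$ and $\omega(R)-\omega(\lambda)\asymp\psi_w(R-\lambda)$.
\item If $D=0$, then \eqref{eq:llt} holds and $\omega(R)-\omega(\lambda)\asymp\psi_w\bigl(\sqrt{R-\lambda}\bigr)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The choice of the weights gives $\xi_0[\bar\theta]=R_P$, $\xi_j[\bar\theta]=f_j$ and $\Psi(\bar\theta)=D\ge0$. Hence $\theta(R)=\bar\theta$. By Lemma \ref{lem:induced}, the functions $\xi_i[\cdot]$ and $\Psi$ are continuously differentiable on $(0,\bar\theta]$. The derivatives of the $\xi_i[\cdot]$ are strictly positive there. That of $\Psi$ is strictly negative, because of the factors $\Z/2\Z$.

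For $0<z\le q^{-w_0}$ define
$$
E(u,z):=\sum_{j=1}^N\frac{\xi_j[u]z}{1+\xi_j[u]z}-\frac1{\F_P(\xi_0[u]\,|z)} .
$$
By \eqref{eq:crit}, the series $\F(\lambda|z)$ converges if and only if $E(\theta(\lambda),z)<0$. The function $E$ is strictly increasing in $z$, and $E(\bar\theta,z_*)=0$ by \eqref{eq:tune}. So $e^{-\omega(R)}=z_*$.

As $z_*<q^{-w_0}$, the derivative $\partial E/\partial z$ lies between two positive constants for $(u,z)$ near $(\bar\theta,z_*)$. Every term of $E$ is increasing in $u$, so Proposition \ref{prop:P} gives
$$
-E(u,z_*)\asymp(\bar\theta-u)+\psi_w(\bar\theta-u)\asymp\psi_w(\bar\theta-u).
$$
Consequently the zero of $E(u,\cdot)$ exceeds $z_*$ by an amount of this order. That is,
\begin{equation}\label{eq:omegatheta}
\omega(R)-\omega(\lambda)\asymp\psi_w\bigl(\theta(R)-\theta(\lambda)\bigr).
\end{equation}

If $D>0$, then $0<\theta'(R)<\infty$ by \eqref{eq:ode}, and (1) follows.

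If $D=0$, then $\Psi(u)\sim|\Psi'(\bar\theta)|(\bar\theta-u)$, and \eqref{eq:ode} yields
$$
\theta(R)-\theta(\lambda)\sim2c\sqrt{R-\lambda},\qquad\theta'(\lambda)\sim c/\sqrt{R-\lambda}
$$
for some $c>0$. With \eqref{eq:omegatheta} this gives the estimate in (2).

It remains to prove \eqref{eq:llt}. From $p^{(n)}(e,x)p^{(k)}(x,e)\le p^{(n+k)}(e,e)$ and $G_P'(R_P)<\infty$ we see that each $F_P(e,x|\cdot)$ has a finite derivative at $R_P$. By \eqref{eq:free}, each $G(x,y|\lambda)$ is therefore a continuously differentiable function of $u=\theta(\lambda)\in(0,\bar\theta]$, with positive derivative at $\bar\theta$. Thus
$$
G'(x,y|\lambda)\sim c_{x,y}/\sqrt{R-\lambda}\qquad\text{with }c_{x,y}>0,\text{ for all }x,y\in\Gamma.
$$
For a symmetric, irreducible and aperiodic walk on a countable group, these asymptotics imply \eqref{eq:llt}, by the Tauberian theorem of Gou\"ezel and Lalley \cite[Theorem 9.1]{GL}.
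\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vary}]
Take $q=2$,  $N=1$ and $w_0:=(1+\eta)/d>1/(d-1)$, and let $\delta\le1/(8C_0)$. For $w\in(w_0,3/d)$ and $z=2^{-w}$, the first condition in \eqref{eq:tune} means
$$
f_1=f(w):=\frac1{z\,(\F_P(R_P|z)-1)} .
$$
A path of length $n$ ends at distance at most $n$. With Lemma \ref{lem:induced} this gives
$$
\F_P(R_P|z)\ge\frac1{G_P(R_P)}\sum_{n\ge0}z^n\ge\frac1{4w}\ge\frac d{12}\ge20 .
$$
Hence $f(w)<1/8$. The same lemma shows that
$$
\Psi_P(R_P)=\frac{G_P(R_P)^2}{G_P(R_P)+R_PG_P'(R_P)}\ge\frac1{65}>\frac{f(w)^2}{1+f(w)^2},
$$
so $D>0$. The function $f$ is continuous and strictly increasing, and so is the corresponding weight $p=\alpha_1$ as a function of $w$. Let $I$ be its image. By Proposition \ref{prop:free}(1) and Theorem \ref{thm:dwy}, we have $\Phi(R)=w$ and $\Phi(R)-\Phi(\lambda)\asymp\psi_w(R-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
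Choose $d\ge14$ with $2\beta(d-1)>1$, and put $w:=(1+2\beta)/d$. Then $1/(d-1)<w<2/d$. Fix $w_0\in(1/(d-1),w)$, which determines $C_0$. Choose $q$ so large that $z_*=q^{-w}<1/(6C_0)$, and put $\delta:=1/(4qC_0)$. Then $3z_*<1/\F_P(R_P|z_*)<1$.

We have to solve \eqref{eq:tune} with $D=0$. Write $\Psi_*:=\Psi_P(R_P)\in(0,1)$ and $x_j:=f_j^2/(1+f_j^2)$. The condition $D=0$ reads $\sum_jx_j=\Psi_*$, and $f_j\in(0,1)$ corresponds to $x_j\in(0,1/2)$. Let $N>3$. At the point
$$
x=(\Psi_*/3,\Psi_*/3,\Psi_*/3,0,\dots,0)
$$
the first sum in \eqref{eq:tune} is less than $3z_*$. At $x=(\Psi_*/N,\dots,\Psi_*/N)$ it is at least $z_*\sqrt{N\Psi_*}/2$, which exceeds $1$ for large $N$. So it takes the required value at an interior point of the segment joining these two points, and there all $x_j$ lie in $(0,1/2)$. Proposition \ref{prop:free}(2) and Theorem \ref{thm:dwy} finish the proof, since $\psi_w(\sqrt\eps)=\eps^\beta$.
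\end{proof}

\subsection{Proof of Theorem \ref{thm:general} and Corollary \ref{cor:range}}
We prove a pointwise inequality first.

\begin{Lemma}\label{lem:point}
Let $1\le\lambda<\lambda'<R$ and $\gamma:=\bigl(\theta(\lambda')-\theta(\lambda)\bigr)/\bigl(6L\theta(R)\bigr)\in(0,1)$. Then for all $x\in\Gamma$,
$$
\lambda G(e,x|\lambda)\le\lambda'G(e,x|\lambda')\,F(e,x|\lambda')^{\gamma}.
$$
\end{Lemma}

\begin{proof}
For a finite set $A\subset\Gamma$, let $M_\lambda(A)$ be the matrix $\bigl(\lambda G(y,y'|\lambda)\bigr)_{y,y'\in A}$. It is a compression of $(\lambda^{-1}-\Pi)^{-1}$, so $0<M_\lambda(A)\le M_{\lambda'}(A)$ as quadratic forms. For $y\notin A$, let $G^A(y|\lambda)$ be the total weight of the paths from $y$ to $y$ that avoid $A$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\det M_\lambda(A\cup\{y\})=\lambda G^A(y|\lambda)\det M_\lambda(A).
\end{equation}
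A path from $e$ to $x$ decomposes uniquely into its loop-erasure $\zeta=(\zeta_0,\dots,\zeta_n)$ and, for each $j$, a loop at $\zeta_j$ that avoids $\zeta_0,\dots,\zeta_{j-1}$. By \eqref{eq:schur},
\begin{equation}\label{eq:lerw}
\lambda G(e,x|\lambda)=\sum_\zeta\mu(\zeta)\det M_\lambda(\zeta).
\end{equation}
Here the sum is over the self-avoiding paths from $e$ to $x$, and $\mu(\zeta)$ is the product of the step probabilities.

Fix $\zeta$ and put $\varrho:=\varrho_{\lambda'}$. The function $\varrho(e,\cdot)$ changes by at most $L$ in each step. So for every integer $k$ with $0\le k\le\varrho(e,x)/(2L)$ there is a vertex $y_k$ of $\zeta$ with $\varrho(e,y_k)\in[2kL,(2k+1)L]$. Let $A$ be the set of these vertices. Then $|A|\ge\varrho(e,x)/(2L)$. By the triangle inequality, $F(y_j,y_k|\lambda')\le e^{-L|j-k|}\le2^{-|j-k|}$. Thus the row sums of $M':=M_{\lambda'}(A)$, and with them its norm, are at most $3\theta(R)$.

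Put $M:=M_\lambda(A)$. The factors $\lambda G^{\,\cdot}(y|\lambda)$ in \eqref{eq:schur} increase with $\lambda$. Using this, then $\log v\le v-1$, and finally $M'-M\ge0$, we get
\begin{align*}
\log\frac{\det M_\lambda(\zeta)}{\det M_{\lambda'}(\zeta)}
&\le\log\frac{\det M}{\det M'}\le-\operatorname{tr}\bigl((M')^{-1}(M'-M)\bigr)\\
&\le-\frac{|A|\bigl(\theta(\lambda')-\theta(\lambda)\bigr)}{3\theta(R)}\le-\gamma\,\varrho(e,x).
\end{align*}
Inserting this into \eqref{eq:lerw} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $\lambda<R$. In the setting of the lemma, H\"older's Inequality gives
$$
\sum_{l(x)=n}F(e,x|\lambda')^{1+\gamma}\le\Bigl(\sum_{l(x)=n}F(e,x|\lambda')\Bigr)^{1-\gamma}\Bigl(\sum_{x\in\Gamma}F(e,x|\lambda')^2\Bigr)^{\gamma}.
$$
The last sum is finite by \eqref{eq:der}. Therefore $\omega(\lambda)\le(1-\gamma)\omega(\lambda')\le(1-\gamma)\omega(R)$, and we let $\lambda'\uparrow R$.

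Under \eqref{eq:llt}, the terms with $n\ge1/(R-\lambda)$ show that
$$
\theta(R)-\theta(\lambda)=\sum_np^{(n)}(e,e)(R^{n+1}-\lambda^{n+1})\ge c\sqrt{R-\lambda}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
We always have $\theta(R)-\theta(\lambda)\ge R-\lambda$, so both conditions are necessary by Theorem \ref{thm:general}. They are sufficient by Theorems \ref{thm:vary} and \ref{thm:llt}, except for $\beta=1/2$ under \eqref{eq:llt}. This value is realised by lazy simple random walk on a free group; see \cite{SWX}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nondeg}}
A \emph{relative geodesic} $[x,y]$ is a geodesic in the Cayley graph of $\Gamma$ with respect to $S\cup H_1\cup\dots\cup H_r$. We identify it with its set of vertices. Unless stated otherwise, distances are word distances for $S$. We need three known results.
\begin{itemize}
\item[(T)] There is $\kappa\in\N$ such that, in every triangle of relative geodesics, each vertex of one side lies within distance $\kappa$ of a vertex of the other two sides \cite[Theorem 3.26]{Os}.
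\item[(A)] For every $c$ there is $C$ such that $G(x,y|\lambda)\le C\,G(x,v|\lambda)G(v,y|\lambda)$ whenever $1\le\lambda\le R$ and $v$ lies within distance $c$ of a relative geodesic $[x,y]$. This is due to Dussaule and Gekhtman \cite{DG}; see \cite{D1} for this formulation.
\item[(L)] A spectrally non-degenerate walk satisfies $p^{(2n)}(e,e)\asymp R^{-2n}n^{-3/2}$ \cite{D2}.
\end{itemize}
By symmetry, $p^{(2n+1)}(e,e)\le p^{(2n)}(e,e)$. So (L) gives $\theta(R)-\theta(\lambda)\asymp\sqrt{R-\lambda}$, and the lower bound on $\omega(R)-\omega(\lambda)$ follows from Theorem \ref{thm:general}.

For the upper bound let $1\le\lambda<R$. We drop $\lambda$ from the notation. The constants $C$ do not depend on $\lambda$.

\begin{Lemma}\label{lem:coset}
For all $u,v\in\Gamma$ and all $i$,
$$
\sum_{y\in uH_i}G(u,y)G(y,v)\le C\bigl(1+\varrho(u,v)\bigr)G(u,v).
$$
\end{Lemma}

\begin{proof}
Put $Y:=uH_i$. Let $U$ be the operator on $\ell^2(Y)$ with kernel $\pi^{H_i}_\lambda(y^{-1}y')$. It is self-adjoint, so by non-degeneracy $\|U\|\le\rho$ for some $\rho<1$ independent of $\lambda$. For $y\in Y$, let $\phi(y)$ be the total weight of the paths from $y$ to $v$ that do not visit $Y$ after time $0$. Counting visits to $Y$, we obtain
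$$
G(u,v)=\sum_{n\ge0}U^n\phi(u),\qquad\sum_{y\in Y}G(u,y)G(y,v)=\sum_{n\ge0}(n+1)U^n\phi(u).
$$
By \eqref{eq:FG} we have $\phi(y)\le G(y,v)\le e^{\varrho(u,v)}G(y,u)$. Since $G(\cdot,u)=\sum_nU^n\mathbf 1_u$ on $Y$, it follows that
$$
U^n\phi(u)\le\frac{\rho^ne^{\varrho(u,v)}}{1-\rho}\le\frac{\rho^ne^{2\varrho(u,v)}}{1-\rho}\,G(u,v).
$$
So for a suitable $C$ the terms with $n>C(1+\varrho(u,v))$ contribute at most $G(u,v)$. The remaining terms contribute at most $\bigl(1+C(1+\varrho(u,v))\bigr)G(u,v)$.
\end{proof}

\begin{Lemma}\label{lem:time}
For all $x\in\Gamma$,
$$
\sum_{y\in\Gamma}G(e,y)G(y,x)\le C\,\theta'(\lambda)\bigl(1+l(x)\bigr)G(e,x).
$$
\end{Lemma}

\begin{proof}
Fix a relative geodesic $[e,x]=(x_0,\dots,x_n)$, and note that $n\le l(x)$. For $0\le j\le n$ put $j':=\min\{n,j+2\kappa+2\}$.

Given $y$, choose relative geodesics $[e,y]$ and $[y,x]$. Let $v$ be the first vertex of $[e,y]$ that lies within distance $\kappa$ of $[y,x]$. By (T), the predecessor of $v$, or $v$ itself if $v=e$, lies within distance $\kappa$ of some $x_j$. This has three consequences. First, $x_j$ lies within distance $\kappa$ of the subgeodesic $[e,v]$. Second, $v\in uH_i$ for some $i$ and some $u$ within distance $\kappa+1$ of $x_j$. Third, the relative distance from $x_j$ to $v$ is at most $\kappa+1$.

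We claim that $x_{j'}$ lies within distance $\kappa$ of any relative geodesic $[v,x]$. This is clear if $j'=n$. Otherwise $x_{j'}$ has relative distance $2\kappa+2$ from $x_j$, so it cannot lie within distance $\kappa$ of $[x_j,v]$. The claim then follows from (T) for the triangle $x_j,v,x$.

Four applications of (A), together with $G(x_j,v)\le C\,G(u,v)$, now give
$$
G(e,y)G(y,x)\le C\,G(e,x_j)\,G(u,v)\,G(v,y)^2\,G(v,x_{j'})\,G(x_{j'},x).
$$
We sum over $y$, using $\sum_yG(v,y)^2=\theta'(\lambda)$. Next we sum over $v\in uH_i$ by Lemma \ref{lem:coset}, and then over the boundedly many pairs $(u,i)$ belonging to a given $j$. As $\varrho(u,x_j)$ is bounded, we arrive at
\begin{align*}
\sum_yG(e,y)G(y,x)
&\le C\,\theta'(\lambda)\sum_{j=0}^n\bigl(1+\varrho(x_j,x_{j'})\bigr)G(e,x_j)G(x_j,x_{j'})G(x_{j'},x)\\
&\le C\,\theta'(\lambda)\,G(e,x)\sum_{j=0}^n\bigl(1+\varrho(x_j,x_{j'})\bigr),
\end{align*}
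where the second step uses \eqref{eq:FG}. By (A) we have $\varrho(x_j,x_{j+1})\le\varrho(e,x_{j+1})-\varrho(e,x_j)+C$. So the last sum is at most $C(1+n+\varrho(e,x))$, and this is at most $C(1+l(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
By \eqref{eq:der} and Lemma \ref{lem:time}, the derivative of $\log\bigl(\lambda G(e,x|\lambda)\bigr)$ is at most $C(1+l(x))\theta'(\lambda)$. Integrating from $\lambda$ to $R$ gives
$$
G(e,x|R)\le G(e,x|\lambda)\exp\Bigl(C\bigl(1+l(x)\bigr)\bigl(\theta(R)-\theta(\lambda)\bigr)\Bigr).
$$
Summing over spheres, we conclude that
$$
\omega(R)-\omega(\lambda)\le C\bigl(\theta(R)-\theta(\lambda)\bigr)\le C'\sqrt{R-\lambda}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} I.~Benjamini and Y.~Peres. Markov chains indexed by trees. \emph{Ann. Probab.}, 22, 1994.

\bibitem{BB} S.~Blach\`ere and S.~Brofferio. Internal diffusion limited aggregation on discrete groups having exponential growth. \emph{Probab. Theory Related Fields}, 137, 2007.

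\bibitem{CG} E.~Candellero and L.~A. Gilch. Phase transitions for random walk asymptotics on free products of groups. \emph{Random Structures Algorithms}, 40, 2012.

\bibitem{CGM} E.~Candellero, L.~A. Gilch and S.~M\"uller. Branching random walks on free products of groups. \emph{Proc. Lond. Math. Soc.}, 104, 2012. arXiv:1104.4576.

\bibitem{Ca} D.~I. Cartwright. Some examples of random walks on free products of discrete groups. \emph{Ann. Mat. Pura Appl.}, 151, 1988.

\bibitem{D1} M.~Dussaule. Local limit theorems in relatively hyperbolic groups I: rough estimates. \emph{Ergodic Theory Dynam. Systems}, 42, 2022.

\bibitem{D2} M.~Dussaule. Local limit theorems in relatively hyperbolic groups II: the non-spectrally degenerate case. \emph{Compos. Math.}, 158, 2022.

\bibitem{DG} M.~Dussaule and I.~Gekhtman. Stability phenomena for Martin boundaries of relatively hyperbolic groups. \emph{Probab. Theory Related Fields}, 179, 2021.

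\bibitem{DWY} M.~Dussaule, L.~Wang and W.~Yang. Branching random walks on relatively hyperbolic groups. \emph{Ann. Probab.}, 53, 2025. Numbering as in arXiv:2211.07213.

\bibitem{DWY2} M.~Dussaule, L.~Wang and W.~Yang. The growth of the Green function for random walks and Poincar\'e series. arXiv:2307.10662.

\bibitem{GM} N.~Gantert and S.~M\"uller. The critical branching Markov chain is transient. \emph{Markov Process. Related Fields}, 12, 2006.

\bibitem{GL} S.~Gou\"ezel and S.~P. Lalley. Random walks on co-compact Fuchsian groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46, 2013.

\bibitem{HL} I.~Hueter and S.~P. Lalley. Anisotropic branching random walks on homogeneous trees. \emph{Probab. Theory Related Fields}, 116, 2000.

\bibitem{La} S.~P. Lalley. The weak/strong survival transition on trees and nonamenable graphs. In \emph{International Congress of Mathematicians, Vol.~III}. Eur. Math. Soc., 2006.

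\bibitem{LS} S.~P. Lalley and T.~Sellke. Hyperbolic branching Brownian motion. \emph{Probab. Theory Related Fields}, 108, 1997.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Os} D.~V. Osin. Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems. \emph{Mem. Amer. Math. Soc.}, 179, 2006.

\bibitem{Se} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{SWX} V.~Sidoravicius, L.~Wang and K.~Xiang. Limit set of branching random walks on hyperbolic groups. \emph{Comm. Pure Appl. Math.}, 76, 2023. arXiv:2007.13267.

\bibitem{W} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
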